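\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Ok}{\mathcal O}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\rBL}{\underline{\mathrm{BL}}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Regularized Brascamp-Lieb inequalities over local fields]{Regularized Brascamp-Lieb inequalities over local fields and an application to multilinear restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove the endpoint Fourier-Brascamp-Lieb inequality over every non-Archimedean local field, for all data and for all small Lipschitz perturbations of linear phases. The optimal constant is exactly the Brascamp-Lieb constant. When that constant is infinite, the estimate holds with the regularized growth rate and no $\varepsilon$-loss. As an application, we obtain multilinear restriction estimates on the real torus with constant one.
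\end{abstract}

Let $K$ be a non-Archimedean local field with ring of integers $\Ok$, uniformizer $\varpi$, and residue field $k$ of order $q$. We give $K^n$ the maximum norm and the Haar measure with $|\Ok^n|=1$. Throughout, $R$ is a nonnegative integer power of $q$ and $B_R=\{x\in K^n:|x|\le R\}$. Given surjective linear maps $\pi_j:K^n\to K^{n_j}$ and exponents $p_j>0$, the Brascamp-Lieb constant $\BL(\vec\pi,\vec p)$ is the least $C$ for which
\begin{equation}\label{BL}
\int_{K^n}\prod_{j=1}^Jf_j(\pi_jx)^{p_j}\,dx\le C\prod_{j=1}^J\Big(\int_{K^{n_j}}f_j\Big)^{p_j}
\end{equation}
for all $f_j\ge0$. The regularized constant $\rBL(\vec\pi,\vec p,R)$ is defined in the same way, except that the integral on the left is over $B_R$ and each $f_j$ is constant on the cosets of $\Ok^{n_j}$. Over $\R$, Maldague \cite{M} showed that the regularized constant is comparable to $R^\kappa$, where
\begin{equation}\label{kappa}
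\kappa=\max_{V}\Big[\dim V-\sum_{j=1}^Jp_j\dim\pi_j(V)\Big]
\end{equation}
and $V$ ranges over all subspaces. She deduced a multilinear Kakeya inequality with this exponent and an $\varepsilon$-loss. She also noted that it is unclear from her argument whether the implicit constant is stable under perturbation of $\vec\pi$.

The strongest perturbed form of \eqref{BL} is oscillatory. One replaces $f_j\circ\pi_j$ by $|E_jg_j|^2$, where $E_j$ is the Fourier extension operator of a submanifold whose normal spaces are close to $\ker\pi_j$. Over $\R$, this estimate was proved with an $R^\varepsilon$-loss by Bennett, Carbery, and Tao \cite{BCT} for Loomis-Whitney data and by Bennett, Bez, Flock, and Lee \cite{BBFL} for all finite data. The endpoint conjecture asserts that there is no loss. In this paper we prove the non-Archimedean form of the conjecture in full, together with its regularized and variable coefficient versions.

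Fix a character $\chi$ of $K$ which is trivial on $\Ok$ but not on $\varpi^{-1}\Ok$. Let $\Omega$ be either $B_R$ or $K^n$, and let $U\subset K^{n_j}$ be a bounded Borel set. We call a Borel function $\Phi:\Omega\times U\to K$ a \emph{$\nu$-phase for $\pi_j$} if
\begin{equation}\label{phase}
\big|\Phi(x,\xi)-\Phi(x,\eta)-\Phi(y,\xi)+\Phi(y,\eta)-(\xi-\eta)\cdot\pi_j(x-y)\big|\le\nu|x-y||\xi-\eta|
\end{equation}
for all $x,y\in\Omega$ and $\xi,\eta\in U$. The associated operator is
\[
T_\Phi g(x)=\int_U\chi(\Phi(x,\xi))g(\xi)\,d\xi .
\]
There are two basic examples. If $\Sigma-\pi_j^{T}$ is $\nu$-Lipschitz, then $x\cdot\Sigma(\xi)$ is a $\nu$-phase, and $T_\Phi$ is the extension operator of $\Sigma$. If $\phi-\pi_j$ is $\nu$-Lipschitz, then $\xi\cdot\phi(x)$ is a $\nu$-phase, and $T_\Phi g=\widehat g\circ\phi$. In the next two theorems, for each $j$ we are given a finite family of $\nu$-phases $\Phi_{j,a}$ for $\pi_j$ on $\Omega\times U_{j,a}$ and functions $g_{j,a}\in L^2(U_{j,a})$. We write
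\[
F_j=\sum_a|T_{\Phi_{j,a}}g_{j,a}|^2,\qquad \mathcal M_j=\sum_a\|g_{j,a}\|_2^2 .
\]

\begin{theorem}\label{main}
For every $(\vec\pi,\vec p)$ there exist $\nu>0$ and $C<\infty$ such that
\begin{equation}\label{mainineq}
\int_{B_R}\prod_{j=1}^JF_j^{p_j}\le CR^\kappa\prod_{j=1}^J\mathcal M_j^{p_j}
\end{equation}
holds for all $R$, all families of $\nu$-phases with $\Omega=B_R$ and $U_{j,a}\subset\Ok^{n_j}$, and all $g_{j,a}$. The exponent $\kappa$ cannot be lowered.
\end{theorem}

\begin{theorem}\label{sharp}
The constant $\BL(\vec\pi,\vec p)$ is finite if and only if $\kappa=0$ and $\sum_jp_jn_j=n$. In that case there exists $\nu>0$ such that
\begin{equation}\label{sharpineq}
\int_{K^n}\prod_{j=1}^JF_j^{p_j}\le\BL(\vec\pi,\vec p)\prod_{j=1}^J\mathcal M_j^{p_j}
\end{equation}
holds for all families of $\nu$-phases with $\Omega=K^n$ and all $g_{j,a}$. If for each $j$ some $U_{j,a}$ has nonempty interior, then equality is attained with all $\mathcal M_j\ne0$.
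\end{theorem}

Thus a small perturbation of the phases does not change the optimal constant at all. The following characterization is a consequence. By $C^1$ we mean strictly differentiable, which includes all analytic maps.

\begin{corollary}\label{restr}
Suppose that $\sum_jp_jn_j=n$. Let $\Sigma_j:\Ok^{n_j}\to K^n$ be $C^1$ immersions with extension operators $E_j$. The estimate
\begin{equation}\label{restrineq}
\int_{K^n}\prod_{j=1}^J|E_jg_j|^{2p_j}\le C\prod_{j=1}^J\|g_j\|_2^{2p_j}
\end{equation}
holds for some $C$ and all $g_j$ if and only if $\BL\big((d\Sigma_j(\xi_j)^T)_j,\vec p\big)<\infty$ for every choice of points $\xi_j\in\Ok^{n_j}$.
\end{corollary}

The method also gives estimates for ordinary trigonometric polynomials, with no dependence on the number or size of the frequencies. Write $e(t)=e^{2\pi it}$.

\begin{theorem}\label{torus}
Let $\Sigma_j:\Z^{n_j}\to\Z^n$ be polynomial maps with integer coefficients, and let $\xi_j^0\in\Z^{n_j}$. Suppose that the maps $\pi_j=d\Sigma_j(\xi_j^0)^T$ are surjective and that
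\[
n-\dim V\ge\sum_{j=1}^Jp_j\big(n_j-\dim\pi_j(V)\big)\qquad\text{for all subspaces }V\subset\R^n.
\]
For every prime $\ell$ there is a power $Q$ of $\ell$ such that
\[
\int_{\T^n}\prod_{j=1}^J\Big|\sum_{\xi}a_j(\xi)e(x\cdot\Sigma_j(\xi))\Big|^{2p_j}dx\le\prod_{j=1}^J\Big(\sum_\xi|a_j(\xi)|^2\Big)^{p_j}
\]
for all finitely supported $a_j:\xi_j^0+Q\Z^{n_j}\to\C$.
\end{theorem}

We do not prove the endpoint conjecture over $\R$, and our argument does not transfer to that case. Over $\R$, the $\varepsilon$-loss was removed from the Kakeya inequalities by Guth \cite{G}, Zhang \cite{Z}, and Zorin-Kranich \cite{ZK}. The case of $C^2$ fibers was treated recently by He and Jian \cite{HJ} and by Brazitikos and Carbery \cite{BC}. B\'enard and He \cite{BH} gave effective bounds for the regularized constant. On the oscillatory side, Tao \cite{T} removed the loss from the multilinear restriction estimate away from the endpoint, and Lewko proved the endpoint estimate for the paraboloid (see the account in \cite{HJ}). The real analogue of Theorem \ref{main} is false as stated, because the endpoint Kakeya inequality fails for Lipschitz curves with arbitrarily small Lipschitz constant. This was announced by Cs\"ornyei and Jones, and an example appears in \cite[Proposition 3.1]{HJ}. Over non-Archimedean fields, the closest earlier work that we know is Johnsrude's study \cite{J} of nonlinear Brascamp-Lieb inequalities for $C^1$ maps.

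The proof is an induction on scales as in \cite{BCT, M}, arranged so that no constant is lost at any step. The idea of such a tight induction comes from the work of Bennett, Bez, Buschenhenke, Cowling, and Flock \cite{BBBCF}. Two facts make it exact here. First, there is a lattice on which the reduction of $\vec\pi$ modulo $\varpi$ has growth rate at most $\kappa$. We find it by a greedy procedure modeled on Langton's semistable reduction \cite{L}. Second, the averages of $|T_\Phi g|^2$ over the cosets of a dilate of this lattice are exactly invariant along the reduced kernel, although $\Phi$ is only Lipschitz. No wave packet decomposition is needed.

In \S\ref{lower} we give the examples which prove the lower bounds. In \S\ref{upper} we construct the lattice and carry out the induction. Theorems \ref{main}, \ref{sharp}, and \ref{torus} and Corollary \ref{restr} are proved in \S\ref{app}. In \S\ref{stab} we deduce a generalized Kakeya inequality and the stability of $\rBL(\vec\pi,\vec p,R)$.

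\section{Lower bounds}\label{lower}

A \emph{lattice} is a compact open $\Ok$-submodule of $K^d$. Its dual is $L^*=\{\xi:\xi\cdot L\subset\Ok\}$. The character $x\mapsto\chi(\xi\cdot x)$ is trivial on $L$ exactly when $\xi\in L^*$, and $|L||L^*|=1$. For a lattice $L\subset K^n$, define
\[
G(L)=\log_q|L|-\sum_{j=1}^Jp_j\log_q|\pi_jL|.
\]
Taking $f_j=1_{\pi_jL}$ in \eqref{BL} gives
\begin{equation}\label{test}
\BL(\vec\pi,\vec p)\ge q^{G(L)}.
\end{equation}

\begin{lemma}\label{low}
There exists $c>0$ such that $\rBL(\vec\pi,\vec p,R)\ge cR^\kappa$ for all $R$. If $G$ is bounded above, then $\kappa=0$ and $\sum_jp_jn_j=n$.
\end{lemma}

\begin{proof}
Let $V$ attain the maximum in \eqref{kappa}, let $R=q^t$, and set
\[
L=\Ok^n+\varpi^{-t}(V\cap\Ok^n)\subset B_R.
\]
Then $|L|=R^{\dim V}$ and $|\pi_jL+\Ok^{n_j}|\le C_VR^{\dim\pi_j(V)}$. The indicator functions of the lattices $\pi_jL+\Ok^{n_j}$ prove the first claim. The same computation shows that $G(L)\ge\kappa t-C$. Since $\kappa\ge0$ (take $V=0$), an upper bound for $G$ forces $\kappa=0$. Finally, $G(\varpi^{-t}L)=G(L)+t(n-\sum_jp_jn_j)$ for all $t\in\Z$, which forces the scaling condition.
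\end{proof}

Fix a lattice $M\subset K^n$, and write
\[
N_j=\pi_jM,\qquad L_t=\varpi^{-t}M\quad(t\in\Z),
\]
so that $(\pi_jL_t)^*=\varpi^tN_j^*$. Let $\nu_M$ be the largest number such that
\begin{equation}\label{nuM}
\nu_M|x||\zeta|\le q^{-1}\qquad\text{for all }x\in M,\ \zeta\in N_j^*,\ 1\le j\le J.
\end{equation}
Suppose that $\Phi$ is a $\nu_M$-phase for $\pi_j$, and put $\Psi(x)=\Phi(x,\xi)-\Phi(x,\eta)$. If $\xi-\eta\in\varpi^sN_j^*$ and $x-y\in L_{s+1}$, then the right hand side of \eqref{phase} is at most $1$. Therefore
\begin{equation}\label{key}
\chi(\Psi(x))=\chi(\Psi(y))\,\chi\big((\xi-\eta)\cdot\pi_j(x-y)\big).
\end{equation}
This identity is the only way in which \eqref{phase} will be used.

\begin{lemma}\label{knapp}
Suppose that $\sum_jp_jn_j=n$. For each $j$, let $\Phi_j$ be a $\nu_M$-phase for $\pi_j$ on $K^n\times U_j$, where $U_j$ has nonempty interior. There are nonzero $g_j\in L^2(U_j)$ with
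\[
\int_{K^n}\prod_{j=1}^J|T_{\Phi_j}g_j|^{2p_j}\ge q^{G(M)}\prod_{j=1}^J\|g_j\|_2^{2p_j}.
\]
\end{lemma}

\begin{proof}
Choose $t$ so large that each $U_j$ contains a coset $\theta_j$ of $\varpi^tN_j^*$. Let $g_j(\xi)=\chi(-\Phi_j(0,\xi))1_{\theta_j}(\xi)$. For $x\in L_t$, \eqref{key} shows that $\chi(\Phi_j(x,\xi)-\Phi_j(0,\xi))$ does not depend on $\xi\in\theta_j$. Hence $|T_{\Phi_j}g_j|=|\theta_j|$ on $L_t$. Since $\|g_j\|_2^2=|\theta_j|=|\pi_jL_t|^{-1}$, the integral over $L_t$ equals $q^{G(L_t)}\prod_j\|g_j\|_2^{2p_j}$. The scaling condition gives $G(L_t)=G(M)$.
\end{proof}

\section{Upper bound}\label{upper}

The maps $\pi_j$ induce surjective $k$-linear maps $\bar\pi_j:M/\varpi M\to N_j/\varpi N_j$. Define
\[
\kappa_M=\max_{W}\Big[\dim W-\sum_{j=1}^Jp_j\dim\bar\pi_j(W)\Big],
\]
where $W$ ranges over the $k$-subspaces of $M/\varpi M$. Neither $\kappa_M$ nor $\nu_M$ changes when $M$ is multiplied by a power of $\varpi$. For a general lattice, $\kappa_M$ may be larger than $\kappa$.

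\begin{prop}\label{lattice}
There is a lattice $M\subset K^n$ with $\kappa_M\le\kappa$.
\end{prop}

\begin{proof}
We first show that there is a constant $C$ such that, for all integers $T\ge0$,
\begin{equation}\label{growth}
G(L)\le\kappa T+C\qquad\text{whenever }\Ok^n\subset L\subset\varpi^{-T}\Ok^n.
\end{equation}
This is a compactness argument of the type used in \cite{BBFL}. By the elementary divisor theorem, $L=\sum_i\varpi^{-a_i}\Ok e_i$ for some basis $\mathbf e=(e_1,\dots,e_n)$ of $\Ok^n$ and integers $T\ge a_1\ge\dots\ge a_n\ge0$.

Given any basis $\mathbf e^0$ of $\Ok^n$, let $V_i$ be the span of $e_1^0,\dots,e_i^0$. Let $I_j$ be the set of indices $i$ at which $\dim\pi_j(V_i)$ increases. Then $\det(\pi_je_i^0)_{i\in I_j}\ne0$, and the absolute value of this determinant is constant as the basis varies near $\mathbf e^0$. Finitely many such neighborhoods cover the compact group $\mathrm{GL}_n(\Ok)$. If $\mathbf e$ lies in the neighborhood of $\mathbf e^0$, then $\log_q|\pi_jL|\ge\sum_{i\in I_j}a_i-C$ with a uniform $C$. Set $a_{n+1}=0$ and sum by parts to obtain
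\[
G(L)\le C+\sum_{i=1}^n(a_i-a_{i+1})\Big(\dim V_i-\sum_{j=1}^Jp_j\dim\pi_j(V_i)\Big)\le C+\kappa a_1 .
\]
Since $\kappa\ge0$, this proves \eqref{growth}.

Now suppose that $\kappa_M>\kappa$ for every lattice $M$. There are only finitely many possible values of $\kappa_M$, so there is $\delta>0$ with $\kappa_M\ge\kappa+\delta$ for all $M$. The lattices $L$ with $M\subset L\subset\varpi^{-1}M$ correspond to the subspaces $W=\varpi L/\varpi M$ of $M/\varpi M$. Under this correspondence, $\pi_jL/\pi_jM\cong\bar\pi_j(W)$, and so
\[
G(L)-G(M)=\dim W-\sum_{j=1}^Jp_j\dim\bar\pi_j(W).
\]
Starting from $M_0=\Ok^n$, we may therefore choose lattices $M_i\subset M_{i+1}\subset\varpi^{-1}M_i$ with $G(M_{i+1})\ge G(M_i)+\kappa+\delta$. Then $\Ok^n\subset M_T\subset\varpi^{-T}\Ok^n$ and $G(M_T)\ge G(M_0)+(\kappa+\delta)T$. This contradicts \eqref{growth} for large $T$.
\end{proof}

Next we need the sharp inequality over the residue field. Inequalities of this type for finite abelian groups are known, and go back to \cite{BCCT2}. We include a proof, by the standard doubling argument, because we need the extremizers to be $k$-subspaces.

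\begin{lemma}\label{finite}
For all functions $h_j:N_j/\varpi N_j\to[0,\infty)$,
\[
\sum_{x\in M/\varpi M}\prod_{j=1}^Jh_j(\bar\pi_jx)^{p_j}\le q^{\kappa_M}\prod_{j=1}^J\Big(\sum_yh_j(y)\Big)^{p_j}.
\]
\end{lemma}

\begin{proof}
For a random variable $X$ in $M/\varpi M$, let $D(X)=H(X)-\sum_jp_jH(\bar\pi_jX)$, where $H$ is Shannon entropy. By compactness, we may choose a maximizer $X$ of $D$ which has the largest entropy among all maximizers. Let $X'$ be an independent copy of $X$, let $\lambda\in k^\times$, and put $S=X+\lambda X'$. The chain rule gives
\begin{align*}
2H(X)&=H(S)+H(X\mid S),\\
2H(\bar\pi_jX)&=H(\bar\pi_jS)+H(\bar\pi_jX\mid\bar\pi_jS)\ge H(\bar\pi_jS)+H(\bar\pi_jX\mid S).
\end{align*}
Thus $2D(X)$ is at most $D(S)$ plus an average of the values of $D$ at the conditional laws of $X$ given $S$. It follows that $S$ is also a maximizer, so $H(S)\le H(X)=H(S\mid X')$. Hence $S$ is independent of $X'$. This says that the law of $X$ is invariant under translation by $\lambda(x-x')$ for all $x,x'$ in its support. Since $\lambda$ was arbitrary, $X$ is uniform on a coset of the subspace spanned by these differences. We conclude that $\max D=\kappa_M\log q$.

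Let $Z$ be the left hand side of the desired inequality. We may assume that $Z>0$. Let $Y$ have law $Z^{-1}\prod_j(h_j\circ\bar\pi_j)^{p_j}$. By Gibbs' inequality,
\[
\log Z=H(Y)+\sum_{j=1}^Jp_j\,\mathbb E\log h_j(\bar\pi_jY)\le D(Y)+\sum_{j=1}^Jp_j\log\sum_yh_j(y),
\]
which finishes the proof.
\end{proof}

\begin{definition}
Let $B$ be a coset of $L_t$. An integrable function $F:B\to[0,\infty)$ is \emph{$j$-flat} if
\[
\avg_{x+v+L_s}F=\avg_{x+L_s}F
\]
whenever $s<t$, $x\in B$, $v\in L_{s+1}$, and $\pi_jv\in\pi_jL_s$.
\end{definition}

Sums of $j$-flat functions are $j$-flat. The next proposition is the induction on scales.

\begin{prop}\label{tech}
Let $B$ be a coset of $L_t$ and let $s\le t$. Suppose that each $F_j$ is $j$-flat on $B$ and constant on the cosets of $L_s$. Then
\[
\int_B\prod_{j=1}^JF_j^{p_j}\le q^{G(L_s)+(t-s)\kappa_M}\prod_{j=1}^J\Big(|\pi_jL_t|\avg_BF_j\Big)^{p_j}.
\]
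\end{prop}

\begin{proof}
For a coset $A\subset B$ of $L_r$, define $m_j(A)=|\pi_jL_r|\avg_AF_j$. Let $A=x_0+L_{r+1}$ with $s\le r<t$. The cosets of $L_r$ inside $A$ are $A_x=x_0+\varpi^{-r-1}x+L_r$, indexed by $x\in M/\varpi M$. Flatness says precisely that $m_j(A_x)$ depends only on $\bar\pi_jx$. Write $m_j(A_x)=h_j(\bar\pi_jx)$. Each fiber of $\bar\pi_j$ has $q^{n-n_j}$ elements, so
\[
\sum_yh_j(y)=q^{n_j-n}\sum_xm_j(A_x)=q^{n_j}|\pi_jL_r|\avg_AF_j=m_j(A).
\]
Lemma \ref{finite} now gives
\[
\sum_x\prod_{j=1}^Jm_j(A_x)^{p_j}\le q^{\kappa_M}\prod_{j=1}^Jm_j(A)^{p_j}.
\]
Iterating this inequality $t-s$ times, we find that
\[
\sum_{A}\prod_{j=1}^Jm_j(A)^{p_j}\le q^{(t-s)\kappa_M}\prod_{j=1}^Jm_j(B)^{p_j},
\]
where the sum is over the cosets $A\subset B$ of $L_s$. Each $F_j$ is constant on such a coset, so $\int_A\prod_jF_j^{p_j}=q^{G(L_s)}\prod_jm_j(A)^{p_j}$.
\end{proof}

\section{Multilinear restriction and oscillatory integrals}\label{app}

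To apply Proposition \ref{tech}, we compute the averages of $|T_\Phi g|^2$ exactly. We allow measures in place of $g$ in order to cover Theorem \ref{torus}.

\begin{lemma}\label{osc}
Let $\Phi$ be a $\nu_M$-phase for $\pi_j$ on $\Omega\times U$. Let $\sigma$ be a finite complex Borel measure on $U$, and set $u(x)=\int\chi(\Phi(x,\xi))\,d\sigma(\xi)$. If $x+L_t\subset\Omega$, then
\begin{equation}\label{formula}
\avg_{x+L_t}|u|^2=\iint_{\xi-\eta\in\varpi^tN_j^*}\chi\big(\Phi(x,\xi)-\Phi(x,\eta)\big)\,d\sigma(\xi)\,d\overline\sigma(\eta).
\end{equation}
Furthermore:
\begin{enumerate}
\item[(a)] $|u|^2$ is $j$-flat on $x+L_t$.
\item[(b)] If $U\subset\varpi^sN_j^*$, then $|u|^2$ is constant on each coset of $L_s$ in $\Omega$.
\item[(c)] If $d\sigma=g\,d\xi$ with $g\in L^2(U)$, then $|\pi_jL_t|\avg_{x+L_t}|u|^2\le\|g\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\xi,\eta\in U$, and write $\zeta=\xi-\eta$ and $\Psi=\Phi(\cdot,\xi)-\Phi(\cdot,\eta)$. We evaluate the average of $\chi(\Psi)$ over $x+L_t$. If $\zeta\in\varpi^tN_j^*$, then \eqref{key} shows that $\chi(\Psi)$ is constant on $x+L_t$. Otherwise, let $r<t$ be the largest integer with $\zeta\in\varpi^rN_j^*$. Then $\zeta\notin(\pi_jL_{r+1})^*$, so the character $v\mapsto\chi(\zeta\cdot\pi_jv)$ is nontrivial on $L_{r+1}$. By \eqref{key}, on each coset of $L_{r+1}$ the function $\chi(\Psi)$ is a constant multiple of a translate of this character. Its average over each such coset vanishes. Since $L_{r+1}\subset L_t$, its average over $x+L_t$ vanishes too. Fubini's theorem gives \eqref{formula}.

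For (a), let $s<t$ and $y\in x+L_t$, and let $v\in L_{s+1}$ satisfy $\pi_jv\in\pi_jL_s$. If $\zeta\in\varpi^sN_j^*$, then $\chi(\zeta\cdot\pi_jv)=1$, and \eqref{key} gives $\chi(\Psi(y+v))=\chi(\Psi(y))$. Thus \eqref{formula}, applied at scale $s$, has the same value at $y$ and at $y+v$.

In (b), every difference $\zeta$ lies in $\varpi^sN_j^*$. Hence each function $\chi(\Psi)$ is constant on the cosets of $L_s$, and so is $|u|^2$.

For (c), use $|g(\xi)g(\eta)|\le\frac12(|g(\xi)|^2+|g(\eta)|^2)$ to bound \eqref{formula} by $|\varpi^tN_j^*|\,\|g\|_2^2=|\pi_jL_t|^{-1}\|g\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be any lattice with $M\subset\Ok^n$ and $N_j\subset\Ok^{n_j}$ for all $j$. Take $\nu=\nu_M$ and $R=q^t$. Since $\Ok^{n_j}\subset N_j^*$, Lemma \ref{osc} shows that $F_j$ is constant on the cosets of $L_0=M$ in $B_R$. The same lemma shows that on each coset $B\subset B_R$ of $L_t$, the function $F_j$ is $j$-flat and $|\pi_jL_t|\avg_BF_j\le\mathcal M_j$. The ball $B_R$ consists of $|M|^{-1}$ such cosets. Apply Proposition \ref{tech} with $s=0$ to each of them to obtain
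\begin{equation}\label{explicit}
\int_{B_R}\prod_{j=1}^JF_j^{p_j}\le\Big(\prod_{j=1}^J|N_j|^{-p_j}\Big)R^{\kappa_M}\prod_{j=1}^J\mathcal M_j^{p_j}.
\end{equation}
Choosing $M$ to be a small dilate of the lattice from Proposition \ref{lattice} proves \eqref{mainineq}.

If $f\ge0$ is integrable and constant on the cosets of $\Ok^{n_j}$, then Plancherel's theorem gives a function $g\in L^2(\Ok^{n_j})$ with
\begin{equation}\label{sqrt}
\sqrt{f(y)}=\int\chi(\xi\cdot y)g(\xi)\,d\xi,\qquad\|g\|_2^2=\int f.
\end{equation}
Hence \eqref{mainineq}, applied to the phases $\xi\cdot\pi_jx$, is an upper bound for $\rBL(\vec\pi,\vec p,R)$. By Lemma \ref{low}, the exponent is sharp.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The conditions $\kappa=0$ and $\sum_jp_jn_j=n$ are necessary, by \eqref{test} and Lemma \ref{low}. Assume that they hold. Take $M$ from Proposition \ref{lattice} and let $\nu=\nu_M$. Then $\kappa_M=0$, and $G(L_s)=G(M)$ for every $s$. The sets $U_{j,a}$ are bounded, so they lie in $\varpi^sN_j^*$ for all sufficiently negative $s$. Apply Lemma \ref{osc} and Proposition \ref{tech} with $B=L_t$, and let $t\to\infty$. This gives
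\begin{equation}\label{global}
\int_{K^n}\prod_{j=1}^JF_j^{p_j}\le q^{G(M)}\prod_{j=1}^J\mathcal M_j^{p_j}.
\end{equation}

For the phases $\xi\cdot\pi_jx$, this is \eqref{BL} with $C=q^{G(M)}$ for locally constant, compactly supported $f_j$. These functions are dense in $L^1$, and the preimage of a null set under $\pi_j$ is null. Fatou's lemma therefore extends the inequality to all integrable $f_j\ge0$. Together with \eqref{test}, this shows that $\BL(\vec\pi,\vec p)=q^{G(M)}<\infty$, so \eqref{global} is \eqref{sharpineq}. Equality is attained by the functions of Lemma \ref{knapp}, with all other $g_{j,a}$ equal to zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{restr}]
Fix points $\xi_j$ and let $\pi_j=d\Sigma_j(\xi_j)^T$. By strict differentiability, for every $\nu>0$ the function $x\cdot\Sigma_j(\xi)$ is a $\nu$-phase for $\pi_j$ on a sufficiently small ball around $\xi_j$.

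Suppose that all the Brascamp-Lieb constants are finite. Theorem \ref{sharp} then applies on a product neighborhood of each tuple $(\xi_j)$. By compactness, we may partition each $\Ok^{n_j}$ into finitely many balls so that every $J$-tuple of balls lies in one of finitely many such neighborhoods. Decomposing each $g_j$ accordingly gives \eqref{restrineq}.

Conversely, suppose that \eqref{restrineq} holds. For any tuple $(\xi_j)$ and any lattice $M$, Lemma \ref{knapp} applies on small balls around the $\xi_j$ and gives $q^{G(M)}\le C$. By Lemma \ref{low} and Theorem \ref{sharp}, $\BL(\vec\pi,\vec p)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
The maps $\pi_j$ are defined over $\Q$. We first check that the number $\kappa$ in \eqref{kappa} is the same over $\Q$, $\R$, and $\Q_\ell$. Let $d(V)$ denote the quantity maximized in \eqref{kappa}, for complex subspaces $V\subset\C^n$. We have $d(V+V')+d(V\cap V')\ge d(V)+d(V')$, so there is a unique largest maximizer. It is preserved by every automorphism of $\C$, and is therefore defined over $\Q$. Since $\R$ and $\Q_\ell$ embed in $\C$, the claim follows. By hypothesis, the common value is $\kappa=n-\sum_jp_jn_j$.

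Take $K=\Q_\ell$ and $\chi(x)=e(\{x\})$, where $\{x\}$ is the $\ell$-adic fractional part. Take $M$ from Proposition \ref{lattice}, dilated so that $M\subset\Z_\ell^n$. Choose a power $Q$ of $\ell$ with $|Q|_\ell\le\nu_M$. The polynomials $\Sigma_j$ have integer coefficients, so
\[
|\Sigma_j(\xi)-\Sigma_j(\eta)-\pi_j^T(\xi-\eta)|_\ell\le|Q|_\ell|\xi-\eta|_\ell\qquad(\xi,\eta\in\xi_j^0+Q\Z_\ell^{n_j}).
\]
Thus $x\cdot\Sigma_j(\xi)$ is a $\nu_M$-phase for $\pi_j$ on this ball. By Lemma \ref{osc}, the function
\[
F_j(x)=\Big|\sum_\xi a_j(\xi)\chi(x\cdot\Sigma_j(\xi))\Big|^2
\]
is $j$-flat on every $L_t$. It is constant on the cosets of $\Z_\ell^n$, and hence on those of $M$. By \eqref{formula}, $\avg_{L_t}F_j=\sum_\xi|a_j(\xi)|^2$ for all large $t$. Apply Proposition \ref{tech} with $s=0$ and divide by $|L_t|$. Because $\kappa_M\le n-\sum_jp_jn_j$, the resulting constant is at most $1$, and
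\[
\avg_{L_t}\prod_{j=1}^JF_j^{p_j}\le\prod_{j=1}^J\Big(\sum_\xi|a_j(\xi)|^2\Big)^{p_j}.
\]
For large $t$, the left hand side is the average of the integrand in Theorem \ref{torus} over the finite subgroup $L_t/\Z_\ell^n$ of $\T^n$. For any fixed $r$, this subgroup eventually contains $(\ell^{-r}\Z/\Z)^n$. These subgroups therefore equidistribute in $\T^n$. The integrand is continuous, so letting $t\to\infty$ finishes the proof.
\end{proof}

\section{A generalized Kakeya inequality and stability of $\rBL(\vec\pi,\vec p,R)$}\label{stab}

The following corollary is the analogue of Theorems 1 and 2 of \cite{M}. It has no $\varepsilon$-loss, it allows Lipschitz tubes, and its constants are locally uniform in $\vec\pi$.

\begin{corollary}\label{kak}
Let $\nu$ and $C$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(a)] Let $\delta=q^{-t}$ with $t\ge0$. For each $j$, let $\T_j$ be a finite collection of sets $\{x\in\Ok^n:|\phi(x)|\le\delta\}$, where $\phi:\Ok^n\to K^{n_j}$ may depend on the set and $\phi-\pi_j$ is $\nu$-Lipschitz. Then
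\[
\int_{\Ok^n}\prod_{j=1}^J\Big(\sum_{T\in\T_j}1_T\Big)^{p_j}\le C\delta^{n-\kappa}\prod_{j=1}^J(\#\T_j)^{p_j}.
\]
\item[(b)] If the linear maps $\pi_j'$ satisfy $\|\pi_j'-\pi_j\|\le\nu$, then $\rBL(\vec\pi',\vec p,R)\le CR^\kappa$ for all $R$. In particular, $\rBL(\vec\pi,\vec p,R)$ is comparable to $R^\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), replace each $\phi$ by $\tilde\phi(x)=\varpi^{-t}\phi(\varpi^tx)$, which is defined on $B_{1/\delta}$. The difference $\tilde\phi-\pi_j$ is still $\nu$-Lipschitz. Apply Theorem \ref{main} with the phases $\xi\cdot\tilde\phi(x)$ and with $g=1_{\Ok^{n_j}}$, for which $T_\Phi g$ is the indicator function of $\{|\tilde\phi|\le1\}$. Then rescale. For (b), apply Theorem \ref{main} to the phases $\xi\cdot\pi_j'x$, using \eqref{sqrt}. The matching lower bound is Lemma \ref{low}.
\end{proof}

For integral data, we can also determine the optimal constant at every scale for the largest perturbations that preserve the reduction modulo $\varpi$.

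\begin{prop}\label{exact}
Suppose that $\pi_j\Ok^n=\Ok^{n_j}$ for all $j$, and let $\bar\kappa=\kappa_{\Ok^n}$. For every $R$, the least $A$ such that
\[
\int_{B_R}\prod_{j=1}^JF_j^{p_j}\le A\prod_{j=1}^J\mathcal M_j^{p_j}
\]
holds for all families of $q^{-1}$-phases with $U_{j,a}\subset\Ok^{n_j}$ and all $g_{j,a}$ is exactly $R^{\bar\kappa}$.
\end{prop}

\begin{proof}
For $M=\Ok^n$ we have $\nu_M=q^{-1}$, so $A\le R^{\bar\kappa}$ by \eqref{explicit}.

For the reverse inequality, let $W\subset k^n$ attain $\bar\kappa$. Lift it to a direct summand $P$ of $\Ok^n$. For each $j$, choose a basis of $\Ok^n$ which begins with a basis of $P$, whose first vectors in turn reduce to a basis of $W\cap\ker\bar\pi_j$. Define $\pi_j'$ to be zero on these first vectors and to agree with $\pi_j$ on the rest of the basis. Then $\|\pi_j'-\pi_j\|\le q^{-1}$ and $\pi_j'\Ok^n=\Ok^{n_j}$. Moreover, $\pi_j'P$ is a direct summand of $\Ok^{n_j}$ of rank $\dim\bar\pi_j(W)$.

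Let $R=q^t$ and $L=\Ok^n+\varpi^{-t}P$. Then $|L|=R^{\dim W}$ and $|\pi_j'L|=R^{\dim\bar\pi_j(W)}$. Using the phases $\xi\cdot\pi_j'x$, with $f=1_{\pi_j'L}$ in \eqref{sqrt}, we obtain $A\ge R^{\bar\kappa}$.
\end{proof}

\end{document}
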